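# Stability of reflectionless kink transmission for the nonlinear Klein–Gordon equation on branched structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic Klein–Gordon equation on metric graphs with weighted Kirchhoff conditions. Asadov, Sabirov and Yusupov found a sum rule under which an exact kink crosses star, tree and loop graphs without reflection. We study whether this transmission survives perturbations, for all positive times and at every speed. On any finite or infinite tree obeying the sum rule, the mean square distance to the travelling kinks grows by a factor of at most 10. This holds for finite-energy perturbations of any size, without symmetry assumptions. On finite graphs of arbitrary topology, errors of size $\varepsilon$ in the data, coefficients and bond lengths leave only $O(\varepsilon^2)$ energy behind the outgoing kinks. Finally, we construct periodic graphs with loops on which the sum rule holds exactly and the kink is nonlinearly unstable.

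## 1. Introduction

Kinks of nonlinear Klein–Gordon equations describe domain walls, dislocations and flux quanta. Their physical relevance rests on their stability. On the line, orbital stability goes back to Henry, Perez and Wreszinski [1], and moving kinks are treated in [2].

On branched structures, which are modelled by metric graphs, a soliton is in general scattered at the vertices. Sum rules that allow exact reflectionless solutions were found for the nonlinear Schrödinger (NLS) equation in [3] and for the sine-Gordon equation in [4]. Asadov, Sabirov and Yusupov [5], continuing [6], considered the equation

$$\partial_t^2u_b-\partial_x^2u_b-u_b+\beta_bu_b^3=0,\qquad \beta_b>0, \tag{1}$$

on the bonds $b$ of a graph. They showed that the travelling kink is an exact solution on a star graph when $1/\beta_1=1/\beta_2+1/\beta_3$ and the vertex weights match the nonlinearities. They obtained similar rules for a tree and a loop. These results require exact initial data and exactly tuned parameters.

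Rigorous work on perturbed solitons on graphs includes the finite-time scattering of fast NLS solitons [7], the reflection of slow ones [8], and the instability of static sine-Gordon kinks at junctions [9]. Closest to our approach are [10, 11]. There the NLS momentum is shown to be monotone on a star graph obeying the sum rule, and this is used to prove that certain standing waves are unstable. The corresponding sine-Gordon identity already appears in [4]. We know of no earlier proof that reflectionless passage through a branching point is stable for all time.

We strengthen the result of [5] in two ways and then identify a limit to it.

- On all trees obeying the sum rule, transmission is stable with a universal constant (Theorem 1).
- On finite graphs, with or without loops, it tolerates small errors in all parameters, including the sum rule itself (Theorem 2).
- With infinitely many loops, it can be unstable (Theorem 3).

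Section 2 gives an inequality for kinks on the line, and Section 3 sets up the problem on graphs. Star and tree graphs are treated in Section 4, and other topologies in Section 5. Section 6 summarizes the results. The two longer proofs are in the Appendix.

## 2. The nonlinear Klein–Gordon equation and its kink

Put $\phi=\sqrt\beta\,u$ and measure $x,t$ in units of $\sqrt2$. Then (1) becomes

$$\phi_{tt}-\phi_{xx}+W'(\phi)=0,\qquad W(\phi)=\tfrac12(1-\phi^2)^2. \tag{2}$$

Fix $v\in(0,1)$, and let $\gamma=(1-v^2)^{-1/2}$ and $K_a(x)=\tanh\gamma(x-a)$. The travelling kink is $K_{l+vt}$. Antikinks are covered by the symmetry $\phi\to-\phi$.

The energy density, momentum density and stress are

$$e=\tfrac12(\phi_t^2+\phi_x^2)+W,\qquad p=-\phi_t\phi_x,\qquad \sigma=e-2W.$$

They obey $e_t+p_x=0$ and $p_t+\sigma_x=0$. Set

$$f=\phi_t+v\phi_x,\qquad g=\gamma^{-1}\phi_x-(1-\phi^2),\qquad G(\phi)=\tfrac23+\phi-\tfrac13\phi^3 .$$

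Both $f$ and $g$ vanish on the travelling kink. Completing squares as in Bogomolny's argument [12] gives

$$\begin{aligned}
\mathfrak d&:=e-vp-\gamma^{-1}\partial_xG(\phi)=\tfrac12(f^2+g^2),\\
\mathfrak j&:=p-v\sigma+\gamma^{-1}\partial_tG(\phi)=\tfrac v2(g^2-f^2)-\gamma^{-1}fg .
\end{aligned} \tag{3}$$

Hence $\mathfrak d_t+\mathfrak j_x=0$ and $|\mathfrak j|\le\mathfrak d$.

The next lemma shows that $\mathfrak d$ controls the distance to a kink, however large that distance is. Its proof adapts the energy expansion used for the black soliton in [13]. Unlabelled norms are $L^2$ norms.

**Lemma 1.** *Let $\phi$ have finite energy on $I=(x_0,\infty)$, where $x_0\ge-\infty$. Suppose that $\phi(x_0)<0$ and $\phi(+\infty)=1$. If $\phi(a)=0$, then on $I$*

$$\|\phi^2-K_a^2\|\le\|g\|,\qquad \gamma^{-1}\|\phi_x-K_a'\|\le2\|g\|.$$

*Moreover, there are $g_0,C>0$, depending only on $v$, such that $\|g\|\le g_0$ implies $\|\phi-K_a\|_{H^1}\le C\|g\|$.*

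*Proof.* Let $y=\gamma(x-a)$, $H=\tanh y$ and $z=\phi-H$. Then $g=z_y+\phi^2-H^2$. Using $H'=1-H^2$, we find for $y\neq0$

$$g^2=(\phi^2-H^2)^2+\Big(z_y-\frac{H'}Hz\Big)^2+\partial_y\Big[\Big(H+\frac1H+\frac23z\Big)z^2\Big].$$

The square bracket vanishes at infinity. It also vanishes at $y=0$, because $z^2=o(|y|)$. At a finite left endpoint it is nonpositive, since there $H+1/H\le-2$ and $z<1$. Integration gives the first inequality, and $z_y=g-(\phi^2-H^2)$ gives the second.

It follows that $|z|\le C\|g\|$ for $|y|\le1$. Where $|y|\ge1$ and $|z|\le\frac12$, we have $|\phi^2-H^2|\ge|z|$. Integrating $(z^2)_y$ outwards therefore gives $z^2\le C\|g\|^2$ as long as $|z|\le\frac12$. For small $\|g\|$ the value $\frac12$ is never reached, and the $H^1$ bound follows. ∎

We measure the squared distance to the kink centred at $a$ by

$$\Delta_a[\phi]=\int\Big[(\phi_t+v\phi_x)^2+\gamma^{-2}(\phi_x-K_a')^2+(\phi^2-K_a^2)^2\Big]dx .$$

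The integrand is at least $\mathfrak d$ for every $a$. For states on the line with $\phi(\pm\infty)=\pm1$, Lemma 1 thus yields

$$\int\mathfrak d\,dx\le\inf_a\Delta_a[\phi]\le10\int\mathfrak d\,dx. \tag{4}$$

## 3. The nonlinear Klein–Gordon equation on a metric graph

Each bond is identified with an interval of the $x$ axis. It *departs* from its left end and *arrives* at its right end. Semi-infinite bonds are called *leads*. A lead is incoming if it extends to $-\infty$ and outgoing if it extends to $+\infty$.

The vertex conditions of [5] are the continuity of $\alpha_bu_b$ and the conservation of $\alpha_b^{-1}\partial_xu_b$. With $w_b=1/\beta_b$ and $\kappa_b=\alpha_b/\sqrt{\beta_b}$, they read

$$\kappa_b\phi_b\ \text{ is the same on all bonds at the vertex},\qquad \sum_{\rm arr}\frac{w_b}{\kappa_b}\partial_x\phi_b=\sum_{\rm dep}\frac{w_b}{\kappa_b}\partial_x\phi_b. \tag{5}$$

We write $\int_\Gamma=\sum_bw_b\int_bdx$, and define

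$$E=\int_\Gamma e,\qquad D=\int_\Gamma\mathfrak d .$$

We call the graph *balanced* if all $\kappa_b=1$, the bonds meeting at any vertex have the same coordinate there, and the sum rule

$$\sum_{\rm arr}\frac1{\beta_b}=\sum_{\rm dep}\frac1{\beta_b} \tag{6}$$

holds at each vertex. In that case $\phi_b=K_{l+vt}$ solves (2) and (5). After a shift of coordinates, the star, tree and loop solutions of [5] are all of this form.

Conditions (5) define a nonnegative self-adjoint Laplacian in the weighted $L^2$ space. On a finite or periodic graph, the nonlinearity is locally Lipschitz under $H^1$ perturbations, and the conserved energy bounds $\sup|\phi|$. The standard contraction argument therefore gives unique global finite-energy solutions, which depend continuously on the data. We compute identities for solutions with one more derivative and extend their integrated forms by density.

## 4. Propagation of perturbed kinks in star and tree graphs

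By a *balanced tree* we mean a balanced graph with one incoming lead in which exactly one bond arrives at each vertex. We normalize the weight of that lead to 1. The tree may be infinite, provided each region $x\le R$ meets only finitely many bonds. Solutions on an infinite tree are obtained from those on finite trees by finite propagation speed, and they satisfy $E(t)\le E(0)$.

**Lemma 2.** *On a balanced tree, $D(t)$ is nonincreasing for every finite-energy solution.*

*Proof.* First let the tree be finite. A vertex with arriving bond $0$ and departing bonds $i$ contributes $\sum_iw_i\mathfrak j_i-w_0\mathfrak j_0$ to $\dot D$. Use the first expression for $\mathfrak j$ in (3). The terms involving only $\phi$ and $\phi_t$ cancel by (6), and the terms $\phi_t\phi_x$ cancel by (5). What remains is

$$-\frac v2\Big[\sum_iw_i(\partial_x\phi_i)^2-w_0(\partial_x\phi_0)^2\Big]=-\frac v2\sum_iw_i(\partial_x\phi_i-\partial_x\phi_0)^2\le0 .$$

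This is the analogue of the momentum identity in [4, 10]. On an infinite tree, apply the same computation to the region $x\le R-t$. Its moving boundary contributes $-(\mathfrak j+\mathfrak d)\le0$ on each bond. Then let $R\to\infty$. ∎

After a perturbation, the kinks on different branches may drift apart, so each branch needs its own centre. A *ray* $\omega$ is a path from $x=-\infty$ to $x=+\infty$. We denote the restriction of $\phi$ to it by $\phi^\omega$.

Choose a ray at random by taking, at each vertex, the departing bond $i$ with probability $w_i/w_0$. The sum rule says exactly that these probabilities add up to 1. The ray contains the bond $b$ with probability $w_b$. Hence $\int_\Gamma=\mathbb E\int_\omega dx$, where $\mathbb E$ is the mean over rays. On a star graph, $\mathbb E$ is the weighted mean over the outgoing bonds.

Define the mean square distance to the kinks, and the centre on a ray, by

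$$\delta(t)^2=\mathbb E\inf_a\Delta_a[\phi^\omega(t)],\qquad X^\omega(t)=\int_{\mathbb R}\Big[\mathbf 1_{x>0}-\tfrac34G(\phi^\omega)\Big]dx .$$

The second integral converges for finite-energy states with limits $\pm1$ at $\pm\infty$, because $G'(\pm1)=0$. It equals $a$ for the kink $K_a$.

**Theorem 1.** *Let $\phi$ be any finite-energy solution on a balanced tree. Suppose that $\phi(0,\cdot)$ tends to $-1$ on the incoming lead and to $+1$ along almost every ray. Put $\delta_0=\delta(0)$. Then for all $t\ge0$*

$$\delta(t)^2\le10\,\delta_0^2, \tag{7}$$

$$\mathbb E\,\big|X^\omega(t)-X^\omega(0)-vt\big|\le(2\delta_0+\delta_0^2)\,t. \tag{8}$$

*The energy left behind the kinks satisfies*

$$\limsup_{t\to\infty}\int_{\Gamma\cap\{x\le vt/2\}}e\le C\delta_0^2, \tag{9}$$

*where $C$ depends only on $v$.*

*Proof.* We have $\mathbb E\|\phi^\omega(t)-\phi^\omega(0)\|^2\le2E(0)t^2$, so the limits $\pm1$ persist on almost every ray. Let $D^\omega=\int_\omega\mathfrak d\,dx$, so that $D=\mathbb ED^\omega$. By (4) and Lemma 2,

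$$\delta(t)^2\le10D(t)\le10D(0)\le10\delta_0^2 .$$

Next, since $\phi_t=f-v\phi_x$,

$$\dot X^\omega=v-\tfrac34\int_\omega(1-\phi^2)f\,dx .$$

Lemma 1 gives $\|1-\phi^2\|\le\|1-K_a^2\|+\|g\|\le\sqrt{4/3}+\|g\|$. Therefore

$$|\dot X^\omega-v|\le2\sqrt{D^\omega}+D^\omega. \tag{10}$$

Integrating in time and averaging over rays proves (8).

To prove (9), call a ray bad at time $t$ if $2D^\omega(t)>g_0^2$ or $X^\omega(t)-X^\omega(0)<3vt/4$. The right side of (10) is at most $v/8+CD^\omega$. The second alternative thus forces $t^{-1}\int_0^tD^\omega\ge v/(8C)$. By Markov's inequality, the bad rays have probability at most $C\delta_0^2$. By (3) and $|p|\le e$, the energy on any ray is at most $(D^\omega+\frac43)/(1-v)$. So the bad rays contribute at most $C\delta_0^2$ to (9).

On any other ray, Lemma 1 gives a point $a$ with

$$\|\phi-K_a\|_{H^1}^2+\|\phi_t+vK_a'\|^2\le CD^\omega,$$

and hence $|a-X^\omega(t)|\le C$. The energy of this ray in $x\le vt/2$ is then at most

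$$CD^\omega(t)+C\min\{1,e^{-X^\omega(0)-vt/4}\}.$$

The mean of the first term is at most $C\delta_0^2$. The mean of the second tends to zero by dominated convergence. ∎

The star and tree solutions of [5] are the case $\delta_0=0$. None of the constants depends on the number of vertices, the weights, the bond lengths or the starting position of the kink.

In [5] the reflection coefficient is defined as the momentum on the incoming bond divided by the total initial momentum. By (9), its upper limit in absolute value as $t\to\infty$ is $O(\delta_0^2)$ for small $\delta_0$.

## 5. Extensions to other graph topologies

Where bonds merge, the vertex term in Lemma 2 has the opposite sign. If the sum rule is violated, further terms appear. On finite graphs, stability nevertheless persists.

Let $\Gamma^0$ be any finite balanced graph. It may have loops and several incoming leads. An *$\varepsilon$-perturbation* of $\Gamma^0$ is obtained by changing each $\alpha_b$, each $\beta_b$ and each finite bond length by at most $\varepsilon$. Leads keep their coordinates, and finite bonds keep the coordinate of their left end. The new parameters need satisfy no constraint. For a family $\mathbf a=(a_b)$, put

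$$\operatorname{dist}(\phi,\mathbf a)=\sum_b\Big(\|\phi_b-K_{a_b}\|_{H^1(b)}+\|\partial_t\phi_b+vK_{a_b}'\|_{L^2(b)}\Big).$$

**Theorem 2.** *For every finite balanced graph $\Gamma^0$, every $v\in(0,1)$ and every $l\in\mathbb R$, there are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $\phi$ be a solution on an $\varepsilon$-perturbation of $\Gamma^0$ with $\operatorname{dist}(\phi(0),(l,\dots,l))\le\varepsilon$. Then for all $t\ge0$ there are centres $a_b(t)$ such that*

$$\operatorname{dist}(\phi(t),\mathbf a(t))\le C\varepsilon,\qquad |a_b(t)-l-vt|\le C\varepsilon t .$$

*In particular, the energy in $x\le vt/2$ has upper limit at most $C\varepsilon^2$ as $t\to\infty$.*

The proof is in Appendix A. Its first step also shows that every $\varepsilon$-perturbation admits initial data within $O(\varepsilon)$ of the kink.

Theorem 1 allows infinitely many vertices, and Theorem 2 allows loops. These two extensions cannot be combined.

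Consider a *ladder* with vertices $(n,1)$ and $(n,2)$ at $x=nh$, for $n\in\mathbb Z$. Join $(n,i)$ to $(n+1,i)$ by a *rail* of weight $1-\eta_n$, and to $(n+1,3-i)$ by a *diagonal* of weight $\eta_n$. All bonds have length $h$ and $\kappa_b=1$. The ladder is balanced for any $\eta_n\in(0,1)$, so it carries the exact reflectionless kink $K_{vt}$.

**Theorem 3.** *For every $v\in(0,1)$ there are a ladder with periodic $\eta_n$ and constants $D_*,C>0$ with the following property. For each small $\delta>0$, some solution starts within $\delta$ of the travelling kink in $H^1\times L^2$ and satisfies $D(t)\ge D_*$ at a time $0<t\le C\log(1/\delta)$.*

The integrand of $\Delta_a$ dominates $\mathfrak d$. This solution therefore moves a fixed distance away from the kink, even if a separate centre is chosen on every bond. The mechanism is a parametric resonance in the relative position of the kinks on the two rails. The proof is in Appendix B.

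## 6. Summary

The sum rule was known to produce an exact reflectionless kink. We have shown that on trees it also produces a Lyapunov functional. This gives stability for all positive times, for perturbations of any size, with constants independent of the tree. On a finite graph of any topology, the sum rule and the matching of lengths are needed only approximately, and the energy left behind is at most quadratic in the errors. On periodic graphs with loops, even the exact sum rule does not guarantee stable transport.

The stability proved here is orbital; we do not claim that the perturbation disperses. The constants in Theorem 2 depend on the graph, the speed and the starting position.

## Appendix

### A. Proof of Theorem 2

We use an energy–momentum functional localized behind the outgoing kinks, in the spirit of Martel, Merle and Tsai [14]. The usual cutoff leaves a cubic error with a factor $1/t$, which is not integrable. Step 4 avoids this error by the quadratic penalization familiar from viscosity solutions [15].

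Write $K=K_{l+vt}$, $c=v/2$ and $\Box=\partial_t^2-\partial_x^2$. The constants $C,\nu>0$ depend only on $\Gamma^0,v,l$ and may change from line to line. Fix $x_*$ exceeding all vertex coordinates by at least 2. For $\xi\ge x_*$, let $\Gamma_\xi$ be the perturbed graph with its outgoing leads cut at $x=\xi$. Sums $\sum'$ run over the outgoing leads.

**Step 1: bounded times.** Given a smooth function $\theta(t,x)$, we define $\mathcal C\theta$ by adding to $\theta$, near each bond end, a fixed cutoff times an affine function of $x$. At a vertex with unperturbed coordinate $x_V$, we prescribe

$$\mathcal C\theta=\frac{\theta(t,x_V)}{\kappa_b},\qquad \partial_x\mathcal C\theta=\frac{\kappa_bw_b^0}{w_b}\,\theta_x(t,x_V),$$

where $w_b^0$ is the unperturbed weight. By (6), $\mathcal C\theta$ satisfies the perturbed conditions (5). It equals $\theta$ for $x\ge x_*$.

The function $\mathcal CK$ solves (2) up to $O(\varepsilon)$ in $L^2$. Since $\phi$ is bounded, Gronwall's inequality for $\phi-\mathcal CK$ gives

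$$\|(\phi-K,\phi_t-K_t)\|_{H^1\times L^2}\le C(T)\varepsilon,\qquad 0\le t\le T. \tag{A1}$$

For large times we subtract the tail of the kink. Set $\psi=\phi-\mathcal C(K+1)$ and $z=\psi+1$. Then $\psi$ satisfies (5). Also $z=\phi-K$ up to a smooth term of size $O(\varepsilon e^{-\nu t})$ supported near the vertices. Since

$$W'(-1+z)+W'(-1+k)-W'(-1+z+k)=O(|z||k|),$$

on $\Gamma_{3vt/4}$ we have, for large $t$,

$$\Box\psi+W'(\psi)=r,\qquad \|r\|\le Ce^{-\nu t}(\|z\|+\varepsilon). \tag{A2}$$

**Step 2: the bootstrap.** Let

$$N(t)=\int_{\Gamma_{x_*}}e[\psi]+{\sum}'w_b\int_{x_*}^\infty\mathfrak d[\phi_b]\,dx .$$

Fix $T_1\ge1$ with $l+vT_1\ge x_*+1$. Suppose that $N\le\mu$ on $[T_1,T^*]$, where $\varepsilon^2\le\mu\le\mu_0$ and $\mu_0$ is a small constant.

Small energy keeps $\psi$ uniformly close to $1$ or $-1$ on each bond of $\Gamma_{x_*}$. By (A1) and continuity in $t$, the value is $-1$. Hence $\|(z,z_t)\|^2_{H^1\times L^2(\Gamma_{x_*})}\le CN$, and $\phi_b(t,x_*)<0$ on the outgoing leads. Lemma 1 gives points $a_b(t)>x_*$ with

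$$\|(\phi_b-K_{a_b},\,\partial_t\phi_b+vK_{a_b}')\|^2_{H^1\times L^2(x_*,\infty)}\le CN(t). \tag{A3}$$

To locate $a_b$, note that

$$\frac d{dt}\int_{x_*}^\infty[G(K)-G(\phi_b)]\,dx=-\int_{x_*}^\infty(1-\phi_b^2)f\,dx+v\,[G(K)-G(\phi_b)]_{x=x_*}=O(\sqrt\mu).$$

The differentiated integral is $O(\varepsilon)$ at $t=T_1$. By (A3), it differs by $O(\sqrt\mu)$ from

$$\int_{l+vt}^{a_b}\big[\tfrac43-G(K_a(x_*))\big]\,da,$$

whose integrand is at least $\frac23$. Thus

$$|a_b-l-vt|\le C\sqrt\mu\,t. \tag{A4}$$

For small $\mu_0$ this gives $a_b\ge l+7vt/8$, and consequently

$$\|(z,z_t)\|^2_{H^1\times L^2(\Gamma_{3vt/4})}\le CN(t)+C\mu e^{-\nu t}. \tag{A5}$$

We shall prove that, for every sufficiently large $T_0$,

$$N(t)\le C(T_0)\varepsilon^2+C\mu T_0^{-1/6}\qquad\text{on }[T_1,T^*]. \tag{A6}$$

This implies the theorem. Indeed, choose $T_0$ with $CT_0^{-1/6}\le\frac14$, and take $\mu=4C(T_0)\varepsilon^2$ with $\varepsilon$ small. Then (A6) improves $N\le\mu$ to $N\le\mu/2$, so the bound holds for all $t\ge T_1$ by continuity. The conclusions follow from (A1) and (A3)–(A5), with $a_b=l+vt$ on the remaining bonds and for $t<T_1$.

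**Step 3: the functional.** For large $t$ and $|s|\le vt/4$, put $\xi=ct+s$ and

$$B(t,s)=\int_{\Gamma_\xi}e[\psi],$$

$$F(t,s)=(1-cv)B+{\sum}'w_b\Big(\int_\xi^\infty\mathfrak d[\phi_b]\,dx-\gamma^{-1}G(\psi_b(t,\xi))\Big).$$

For $x_*\le x\le3vt/4$ we have $f[\phi]=f[\psi]$ and $g[\phi]=g[\psi]+2(K+1)z$. Replacing $\phi$ by $\psi$ in this region therefore changes $\mathfrak d$ and $\mathfrak j$ by $O(e^{-\nu t})e[\psi]$.

We also have $|\partial_xG(\psi)|\le e[\psi]$ and $0\le G(\psi)\le Ce[\psi]$. Integrate the first inequality from $\xi'$ to $\xi$, and average over $\xi'\in[x_*,\xi]$. This gives $\sum'w_bG(\psi_b(t,\xi))\le(1+C/t)B$. Since $1-cv=1-v^2/2>\gamma^{-1}$, we obtain for large $t$

$$C^{-1}N(t)\le F(t,s)\le CN(t)+C\mu e^{-\nu t}. \tag{A7}$$

Let $\langle\cdot\rangle$ denote the sum $\sum'w_b(\cdot)$ evaluated on $\psi_b$ at $(t,\xi)$. Let $\mathcal O$ denote terms whose $L^1$ norm in $s$ is at most $C\mu e^{-\nu t}$. The energy flux of $\psi$ cancels at the vertices by (5). So (3) and (A2) give, in the variables $(t,s)$,

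$$\begin{aligned}
B_s&=\langle e\rangle,& B_t&=\langle ce-p\rangle+\mathcal O,\\
F_s&=v\langle p-ce\rangle+\mathcal O,\qquad& F_t&=-v\langle\Pi\rangle+\mathcal O,
\end{aligned} \tag{A8}$$

where $\Pi=\sigma-2cp+c^2e$. Using (A2) once more, we can write

$$\Pi=(z_x+cz_t)^2+(1-c^2)\Big(\tfrac14\Box(z^2)-z^3+\tfrac12z^4-\tfrac12zr\Big), \tag{A9}$$

with derivatives of $z$ taken in the original variables $(t,x)$.

Let $\bar F(t)$ be the mean of $F$ over $|s|\le vT/8$. For $t\ge T$, (A5), (A7) and (A8) imply $|\bar F'|\le CT^{-1}\bar F+C\mu e^{-\nu t}$. Hence

$$N(t)\le CF(t',0)+C\mu e^{-\nu T},\qquad T\le t'\le t\le\min(8T,T^*). \tag{A10}$$

Put $m(T)=T^{-1}\int_T^{2T}F(t,0)\,dt$. In Step 4 we show that

$$m(2T)\le m(T)+C\mu T^{-1/6}\qquad\text{if }T\ge T_0\text{ and }5T\le T^*. \tag{A11}$$

Given $t\in[4T_0,T^*]$, choose $T=2^kT_0$ with $4T\le t<8T$. Summing (A11) and using (A1) gives $m(T)\le C(T_0)\varepsilon^2+C\mu T_0^{-1/6}$. Averaging (A10) over $t'\in[T,2T]$ then proves (A6). For $t\le4T_0$, (A6) follows from (A1).

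**Step 4: proof of (A11).** On the rectangle $T/2\le t\le5T$, $|s|\le vT/8$, define

$$\Phi(t,s)=\int_0^sB(t,s')\,ds'-\frac1v\int_T^tF(t',0)\,dt'.$$

By (A8),

$$\Phi_s=B,\qquad \Phi_{ss}=\langle e\rangle,\qquad \Phi_t=-F/v+O(\mu e^{-\nu T}).$$

In particular, $\Phi$ is Lipschitz with constant $C\mu$.

Let $R=T^{1/6}$ and $\lambda=\mu T^{-5/6}$. A tilde denotes convolution with a fixed nonnegative smooth mollifier, rescaled to have support in $[-R,R]^2$. For $T\le t\le4T$, set

$$M(t)=\max_{|s|\le vT/10}\big(\tilde\Phi(t,s)-\lambda s^2\big).$$

Every maximizer satisfies $|s|\le C\mu/\lambda=CT^{5/6}$, and

$$|M(t)-\Phi(t,0)|\le C\mu T^{5/6}. \tag{A12}$$

Let $s_0$ be a maximizer at time $t_0$. We first show that the field is very small near $(t_0,s_0)$. By maximality, the second difference of $\tilde\Phi(t_0,\cdot)$ at $s_0$ with step $10R$ is at most $200\lambda R^2$. Since $\tilde\Phi_{ss}=\widetilde{\langle e\rangle}\ge0$, it follows that

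$$\int_{|s-s_0|\le9R}\widetilde{\langle e\rangle}(t_0,s)\,ds\le200\lambda R .$$

So at some time within $R$ of $t_0$, the energy in $|s-s_0|\le8R$ is at most $200\lambda R$. The light-cone energy inequality for (A2) now gives

$$\int_{|s-s_0|\le R}\langle e\rangle\,ds\le C\lambda R\qquad\text{for all }|t-t_0|\le R.$$

On the square $|t-t_0|,|s-s_0|\le R$, therefore, $\sup z^2\le C\lambda R$, and the mean of $z^2$ is at most $C\lambda$.

By (A8), $\tilde\Phi_{tt}=\widetilde{\langle\Pi\rangle}+O(\mu e^{-\nu T})$. Insert (A9), drop the nonnegative terms and move $\Box$ onto the mollifier. This yields

$$\tilde\Phi_{tt}(t_0,s_0)\ge-C\lambda\big(R^{-2}+\sqrt{\lambda R}\big)-C\mu e^{-\nu T}\ge-C_1\mu T^{-7/6}.$$

The function $\tilde\Phi(\cdot,s_0)-\lambda s_0^2$ touches $M$ from below at $t_0$. Thus the continuous function $M(t)+C_1\mu T^{-7/6}t^2$ is touched from below, at every point, by a function with positive second derivative there. It cannot have an interior maximum after subtraction of an affine function, so it is convex.

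Compare its slopes on $[T,2T]$ and $[2T,4T]$, and use (A12). The corresponding slopes of $\Phi(\cdot,0)$ are $-m(T)/v$ and $-m(2T)/v$. This proves (A11). ∎

### B. Proof of Theorem 3

Let $K=K_{vt}$ and $V=6\operatorname{sech}^2\gamma(x-vt)$. The linearization of (2) at $K$ is $\mathcal L=\Box+4-V$. We first find an unstable problem on the line and then realize it on a ladder. In this appendix $\langle\cdot,\cdot\rangle$ is the $L^2$ product.

**Step 1: an unstable problem on the line.** Let $k(\tau)$ have period $\tau_0=3\pi/4$, with $k=4$ on $[0,\pi/4)$ and $k=1$ on $[\pi/4,\tau_0)$. Over one period, the Meissner equation $A''+kA=0$ maps $(A,A')$ to $(-2A,-A'/2)$. For small $\varepsilon>0$, consider

$$\mathcal L\zeta+\Omega(x)\zeta=0,\qquad \Omega(x)=\varepsilon^2\gamma^2k(\varepsilon x/v). \tag{B1}$$

This equation is invariant under $(t,x)\to(t+T,x+\ell)$, where $T=\tau_0/\varepsilon$ and $\ell=vT$.

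Let $Z=K_x/\|K_x\|$ and $Y=-v\gamma^2(x-vt)Z$. Translation and Lorentz invariance give $\mathcal LZ=0$ and $\mathcal L(tZ+Y)=0$. Write $\{\zeta,Z\}=\langle\zeta_t,Z\rangle-\langle\zeta,Z_t\rangle$, and define

$$A=\langle\zeta,Z\rangle-\{\zeta,Y\},\qquad P=\varepsilon^{-1}\{\zeta,Z\},$$

$$q=\varepsilon^{-1}\big(\|\zeta_t+v\zeta_x\|^2+\|\gamma^{-1}\zeta_x+2K\zeta\|^2\big)^{1/2}.$$

Differentiation along (B1) gives

$$\dot A=\varepsilon P+\langle\Omega\zeta,Y\rangle,\qquad \varepsilon\dot P=-\langle\Omega\zeta,Z\rangle,\qquad \varepsilon|\dot q|\le\|\Omega\zeta\|. \tag{B2}$$

The second term in $q$ is the quadratic form of $-\gamma^{-2}\partial_x^2+4-V$. This Pöschl–Teller operator has spectrum $\{0,3\}\cup[4,\infty)$, and its kernel is spanned by $Z$. Moreover, $A=\gamma^2$ when $\zeta=Z$. Hence

$$\|(\zeta,\zeta_t)-\gamma^{-2}A\,(Z,Z_t)\|_{H^1\times L^2}\le C\varepsilon q .$$

In the slow time $\tau=\varepsilon t$, (B2) becomes

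$$A'=P+O(\varepsilon)(|A|+q),\qquad P'=-k_\varepsilon A+O(\varepsilon q),\qquad |q'|\le C(|A|+\varepsilon q).$$

Here $k_\varepsilon(\tau)=\int k(\tau+\varepsilon y/v)Z(0,y)^2dy$ is bounded and tends to $k$ in $L^1(0,\tau_0)$.

By Gronwall's inequality, the values after one period satisfy

$$A_1=-2A_0+o(1)n_0,\qquad P_1=-\tfrac12P_0+o(1)n_0,$$

$$q_1\le q_0+C_2(|A_0|+|P_0|)+o(1)n_0 .$$

Here $n_0=|A_0|+|P_0|+q_0$, the constant $C_2$ is independent of $\varepsilon$, and $o(1)\to0$ as $\varepsilon\to0$. For small $\varepsilon$, the cone $|P|\le|A|$, $q\le8C_2|A|$ is therefore mapped into itself, and $|A_1|\ge\frac32|A_0|$ on it. The data $(Z,Z_t)$ lie in this cone. We fix such an $\varepsilon$.

Let $\mathcal M_0$ be the period map of (B1), that is, evolution over time $T$ followed by translation back by $\ell$. We have shown that its spectral radius is at least $\frac32$.

Without $V$, this map is unitary in the energy norm of $\mathcal A_0=-\partial_x^2+4+\Omega$. Multiplication by $V$ is compact from $H^1$ to $L^2$. By Duhamel's formula, $\mathcal M_0$ is thus a compact perturbation of a unitary operator. Its spectrum in $|\rho|>1$ consists of isolated eigenvalues. Let $\rho_0$ be one of them.

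**Step 2: the ladder.** Take $h=\ell/N$ with $N$ a large integer. Let $I_n=(nh,(n+1)h)$ and

$$\eta_n=\frac h4\int_{I_n}\Omega\,dx .$$

These weights are positive, periodic and $O(h^2)$. Let $\eta$ be the step function equal to $\eta_n$ on $I_n$.

A perturbation that is odd under exchange of the rails is described by a pair $(\zeta,\chi)$. Here $\zeta$ is its value on the first rail, and $\chi$ is its value on the diagonals leaving that rail. Writing $\zeta_n=\zeta(nh)$, continuity requires $\chi=\zeta_n$ at the left end of $I_n$ and $\chi=-\zeta_{n+1}$ at the right end.

Let $\mathcal H_h$ be the space of pairs with squared norm $\int[(1-\eta)|\zeta|^2+\eta|\chi|^2]$. The linearized equation in this space is $\Xi_{tt}+\mathcal A_h\Xi=V\Xi$, where $\mathcal A_h$ has the quadratic form

$$\int\big[(1-\eta)(|\zeta_x|^2+4|\zeta|^2)+\eta(|\chi_x|^2+4|\chi|^2)\big]dx .$$

The map $J\zeta=(\zeta,\zeta)$ is an isometry from $L^2(\mathbb R)$ into $\mathcal H_h$. We claim that

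$$\|\mathcal A_h^{-1}-J\mathcal A_0^{-1}J^*\|\le Ch. \tag{B3}$$

Let $(\zeta,\chi)=\mathcal A_h^{-1}F$ with $\|F\|\le1$. Then $\|\zeta\|_{H^1}+\|\sqrt\eta\,\chi_x\|\le C$. Integrating $\chi_x$ on each cell gives $\|\sqrt\eta\,\chi\|\le Ch$. Hence $\|(\zeta,\chi)-J\zeta\|\le Ch$.

Test the equation against $(\theta,\hat\theta)$, where $\theta\in H^1(\mathbb R)$ and $\hat\theta$ is affine on $I_n$ with end values $\theta_n$ and $-\theta_{n+1}$. The derivative terms on the diagonals give

$$\sum_n\frac{\eta_n}h(\zeta_n+\zeta_{n+1})(\theta_n+\theta_{n+1})=\int\Omega\zeta\theta\,dx+O(h)\|\theta\|_{H^1}.$$

All other terms containing $\eta$ are $O(h)\|\theta\|_{H^1}$. Thus $\mathcal A_0\zeta=J^*F+O(h)$ in $H^{-1}$, which proves (B3).

**Step 3: persistence of the unstable eigenvalue.** Let $S_h(t)=\mathcal A_h^{-1/2}\sin(t\mathcal A_h^{1/2})$, where $h=0$ refers to the problem on the line. This is a continuous function of $\mathcal A_h^{-1}$ that vanishes at zero. By (B3) and polynomial approximation, $\|S_h(t)-JS_0(t)J^*\|\to0$ for each $t$. Also $\|S_h(t)\|\le\frac12$.

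For $|\rho|>1$, extend $\Xi\in L^2(0,T;\mathcal H_h)$ to all times by $\Xi(t+T,x+\ell)=\rho\,\Xi(t,x)$. Define

$$(\mathcal K_h(\rho)\Xi)(t)=\int_{-\infty}^tS_h(t-t')V(t')\Xi(t')\,dt',\qquad 0\le t\le T.$$

The contributions of successive periods decrease geometrically, and the kernel is norm continuous with compact values. So $\mathcal K_h(\rho)$ is compact and holomorphic in $\rho$. By Duhamel's formula, $I-\mathcal K_h(\rho)$ has a nontrivial kernel exactly when $\rho$ is an eigenvalue of the corresponding period map. Since $J$ and $J^*$ commute with $V$ and with translation by $\ell$, dominated convergence gives

$$\|\mathcal K_h(\rho)-J\mathcal K_0(\rho)J^*\|\to0,$$

locally uniformly in $|\rho|>1$.

Take a small closed disc about $\rho_0$, inside $|\rho|>1$, that contains no other eigenvalue of $\mathcal M_0$. On its boundary, the operators $(I-\mathcal K_h)^{-1}$ exist and are bounded uniformly for small $h$. If they existed on the whole disc, the maximum principle would give the same bound at $\rho_0$. This is impossible for small $h$, because $(I-\mathcal K_h(\rho_0))J\zeta\to0$ for a nonzero null vector $\zeta$ of $I-\mathcal K_0(\rho_0)$.

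For small $h$, the ladder therefore has an odd mode whose multiplier has modulus greater than 1. We fix such an $h$.

**Step 4: nonlinear instability.** We follow the standard argument for maps, as in [1]. The full linear period map $\mathcal M$ on the ladder is again a compact perturbation of a unitary operator.

Even perturbations split into two parts:

- The mean $(1-\eta)\zeta+\eta\chi$ solves (B1) with $\Omega=0$. By (B2), it grows at most linearly.
- The difference $\zeta-\chi$ solves a Dirichlet problem on each $I_n$. It stays bounded by the energy estimate, because $\int_{\mathbb R}\sup_{I_n}V\,dt$ is bounded uniformly in $n$.

Hence the spectral radius $\varrho>1$ of $\mathcal M$ is attained at an eigenvalue $\rho$ with an odd unit eigenvector $\Xi$. We take $\Xi$ real if $\rho$ is real. Otherwise $\operatorname{Re}\Xi$ and $\operatorname{Im}\Xi$ are linearly independent. In both cases $\|\operatorname{Re}(\rho^n\Xi)\|\ge C^{-1}\varrho^n$, with norms now taken in $H^1\times L^2$.

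The nonlinear period map for the perturbation equals $\mathcal M$ up to a quadratic error, and $\|\mathcal M^n\|\le C\varrho^{3n/2}$. Starting from $\Xi_0=\delta\operatorname{Re}\Xi$, induction gives

$$\|\Xi_n-\delta\operatorname{Re}(\rho^n\Xi)\|\le C\sum_{m<n}\varrho^{3(n-1-m)/2}\|\Xi_m\|^2\le C\delta^2\varrho^{2n},$$

as long as $\delta\varrho^n$ is below a small constant. At the last such $n$, which is $O(\log(1/\delta))$, the odd part of $\Xi_n$ is bounded below independently of $\delta$.

It remains to bound the odd part by $D$. Let $\phi^*$ be the solution with the rails exchanged, and put $z=\phi-\phi^*$. On every bond,

$$\gamma^{-1}z_x+(\phi+\phi^*)z=g-g^*,\qquad z_t+vz_x=f-f^*,$$

and the coefficients are bounded. Let $z_n$ be the value of $z$ at $(n,1)$, and let $g_n$ be the $L^2$ norm of $g$ on the four bonds over $I_n$. Solving the first equation along the rail and along the diagonal leaving $(n,1)$ gives

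$$z_{n+1}=c_nz_n+O(g_n),\qquad -z_{n+1}=c_n'z_n+O(g_n),$$

with $c_n,c_n'\ge C^{-1}$. Adding these relations gives $|z_n|\le Cg_n$. The two equations then imply $\|(z,z_t)\|^2_{H^1\times L^2}\le CD$. Hence $D(nT)\ge D_*$ for a constant $D_*>0$ independent of $\delta$. ∎
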